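\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{The Terwilliger Algebra of the Flag Variety over a Finite Field and Mn\"ev Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

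\begin{document}
\maketitle

\begin{abstract}
We study the Terwilliger algebra $\cT$ of the association scheme of full flags of $\F_q^N$. Its analog for a single subspace was described by Watanabe in terms of $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_2)$, and has a list of irreducible modules independent of $q$. We show that $\cT$ is instead universal. For every system of integer polynomial equations in $r$ unknowns and every $N\ge 24(r+2)$, there is an idempotent of $\cT$, given by one formula for all $q$, such that the irreducible modules it does not annihilate are indexed by the Galois orbits of solutions in $\F_q^r$. We determine their multiplicities. The same holds already for chains of four subspaces. As an application, the numbers of factorizations of the identity into elementary unitriangular matrices span the point counts of all schemes of finite type over $\Z$.
\end{abstract}

\section{Introduction}

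The full flags of an $N$-dimensional vector space $H$ over $\F_q$ form an association scheme, whose Bose--Mesner algebra is the Iwahori--Hecke algebra of the symmetric group. Once a base flag is fixed, the Hecke algebra and the projections onto the Schubert cells generate the \emph{Terwilliger algebra} $\cT$ of this scheme \cite{Te92}. A recurring theme in the study of Terwilliger algebras of finite geometries is that they are governed by quantum groups, so that the field enters only through the parameter $q$. In this paper we show that the opposite is true for the flag scheme: $\cT$ contains the arithmetic of every algebraic variety.

We first recall what is known. The incidence algebra of the lattice of subspaces of $H$ is a quotient of $U_{q^{1/2}}(\mathfrak{sl}_2)$; see \cite{Te90,W2}. Watanabe enlarged it by the projections attached to a base subspace \cite{W1} or to a base flag \cite{W2}, and identified the irreducible modules with tensor products of evaluation modules for $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_2)$. In \cite{W2} these modules are indexed by a set independent of $q$, the generators act by powers of $q^{1/2}$, and the multiplicities are polynomials in $q$. There are related descriptions for the Grassmann graphs \cite{LIW} and the symplectic dual polar graphs \cite{BCV}.

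In higher rank one replaces a subspace by a chain of $n$ subspaces. The lowering and raising matrices then give an action of $U_{q^{1/2}}(\mathfrak{sl}_{n+1})$ \cite{BLM}. Adding the projections attached to a base flag, we obtain an algebra $\cH_n$, and $\cH_1$ is the algebra of \cite{W2}. It is natural to expect that $\cH_n$ and $\cT$ are described by $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_{n+1})$ and by the affine Hecke algebra, or at least by some other deformation with parameter $q$.

Our main results are Theorems \ref{thm:wild}, \ref{thm:main} and \ref{thm:fibers}, and they rule this out. The first concerns $\cT$ and $\cH_n$ for $n\ge3$. It shows that, for $m=\lfloor N/60\rfloor\ge1$, these algebras have at least $|\GL_m(\F_q)|$ irreducible modules of dimension at least $q^{m^2}$. It also shows that the classification of their irreducible modules contains that of pairs of invertible matrices up to simultaneous similarity.

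The second concerns $\cT$ and $\cH_n$ for $n\ge4$. Let $Z$ be defined by integer polynomial equations in $r$ unknowns, and let $N\ge24(r+2)$. We construct an idempotent $E_Z$, by a formula independent of $q$, such that the irreducible modules not annihilated by $E_Z$ correspond bijectively to the Galois orbits $O$ on $Z(\F_q)$. Their multiplicities are $(q-1)^aq^b|O|$ for explicit constants $a,b$.

The third is a statement about the group $U$ of upper unitriangular matrices. Let $u_i(t)\in U$ have the entry $t$ in position $(i,i+1)$ and no other nonzero entry off the diagonal. For a word $\mathbf i=(i_1,\dots,i_l)$, put
\begin{equation}\label{eq:kappa}
\kappa_{\mathbf i}(q)=\bigl|\{(t_1,\dots,t_l)\in\F_q^l \mid u_{i_1}(t_1)\cdots u_{i_l}(t_l)=1\}\bigr|.
\end{equation}
This counts a fiber of the product map familiar from total positivity \cite{Lu}. We prove that $\cT$ is Morita equivalent to the subalgebra of $\C[U]$ generated by the averages of the simple root subgroups. We deduce that $|Z(\F_q)|$ is a linear combination of the $\kappa_{\mathbf i}(q)$ whose coefficients are rational functions of $q$. Some $\kappa_{\mathbf i}(q)$ fails to be a polynomial already for $N=24$.

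These statements belong to the family of universality theorems that begins with Mn\"ev \cite{Mn}. The third has the same form as the theorem of Belkale and Brosnan on graph hypersurfaces \cite{BB}. It contrasts with the polynomial point counts of other varieties of galleries, such as double Bott--Samelson cells \cite{SW}. It is well known that configurations of several flags can be complicated \cite{MWZ,BV}, as can the conjugacy classes of pattern subgroups of $U$ \cite{HP,PS}. Such facts bear on the full centralizer algebra of the Borel subgroup, but they do not determine what its subalgebra $\cT$ detects. For instance, the centralizer algebra in \cite{W2} distinguishes all rook placements on a Ferrers board, while $\cH_1$ sees only their row and column sets.

The proof has three steps. First, the Fourier transform on a square Ferrers board trades one member of the chain for a doubling of the number of base flags. This extends the method of \cite{De,W2}; see also \cite{BCV}. Second, a subspace moving among four base flags can evaluate polynomials. Here we adapt the constructions of von Staudt and of Gelfand and MacPherson \cite{GM}. Third, the doubling can be repeated only if the two flags obtained the first time share their middle member, so all other pairs of flags must be eliminated by an element of the algebra. This is the main difficulty. We overcome it by adding auxiliary coordinates and measuring the angle between two projections.

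Two cases remain open. We prove nothing about $\cH_2$, and we do not know whether Theorem \ref{thm:main} holds for $\cH_3$. We have not tried to optimize the bounds on $N$.

The paper is arranged as follows. Sections \ref{sec:chains} and \ref{sec:T} introduce $\cH_n$ and $\cT$, and Section \ref{sec:roots} relates $\cT$ to the simple root subgroups. Sections \ref{sec:programs} and \ref{sec:config} explain how four flags evaluate polynomials. Sections \ref{sec:doubling} and \ref{sec:isolation} contain the doubling and the elimination. The main theorems are stated and proved in Section \ref{sec:main}.

\section{Chains of subspaces and the algebra $\cH_n$}\label{sec:chains}

Throughout, $q$ is a power of a prime $p$, and $H$ is a vector space of dimension $N$ over $\F_q$. Put $[j]=(q^j-1)/(q-1)$ and $[j]!=[1]\cdots[j]$. A \emph{flag} is an increasing sequence $F=(F_j)_{j=0}^N$ of subspaces with $\dim F_j=j$. Its stabilizer $B_N$ in $\GL(H)$ has order $(q-1)^Nq^{\binom N2}$. Two flags $F,F'$ are \emph{opposite} if $F_j\cap F'_{N-j}=0$ for all $j$. For a subspace $h$, the distinct subspaces $F_j\cap h$ form a flag $F\cap h$ of $h$.

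An \emph{$n$-chain} is a sequence $y=(y_1\subseteq\dots\subseteq y_n)$ of subspaces. We put $y_0=0$ and $y_{n+1}=H$. Let $V_n(H)$ be the space of complex functions on the $n$-chains, and let $\hat y$ be the characteristic function of $y$. The \emph{raising matrix} $R_i$ sends $\hat y$ to the sum of the $\hat z$ such that $z_i$ covers $y_i$ and $z_j=y_j$ for $j\ne i$. The \emph{lowering matrix} $L_i$ is its transpose. The \emph{location} of $y$ relative to a flag $F$ is the array $(\dim(y_i\cap F_j))_{i,j}$. Let $E^*_\mu(F)$ be the diagonal projection onto the chains with location $\mu$.

\begin{defi}
Fix a base flag $x$ of $H$. Let $\cH_n$ be the algebra generated by the $L_i$, $R_i$ $(1\le i\le n)$ and the $E^*_\mu(x)$. We call $V_n(H)$ its \emph{standard module}.
\end{defi}

We need to allow several base flags, and to keep track of the dependence on $q$. Let $\Lambda$ be the ring obtained from $\Z[\mathbf q]$ by inverting $\mathbf q$ and all $\mathbf q^j-1$ $(j\ge1)$.

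\begin{defi}
A \emph{formula of type $(N,n,s)$} is a noncommutative polynomial $T$ over $\Lambda$ in the symbols $L_i$, $R_i$, $E^*_\mu(F^1),\dots,E^*_\mu(F^s)$. For every $q$ and every tuple $\bF=(F^1,\dots,F^s)$ of flags of $H$, it gives an operator $T(\bF)$ on $V_n(H)$, where $\mathbf q$ is evaluated at $q$. A family of operators given by one formula is called \emph{uniform}.
\end{defi}

A semilinear bijection which carries $\bF$ to $\bF'$ intertwines $T(\bF)$ and $T(\bF')$. A diagonal matrix is uniform if its entries are elements of $\Lambda$ determined by the locations.

\begin{lem}\label{lem:uniform}
\begin{enumerate}
\item[(i)] Fix $i$ and $d$. The operator which sends $\hat y$ to the sum of the $\hat z$ with $\dim z_i=d$ and $z_j=y_j$ $(j\ne i)$ is uniform.
\item[(ii)] Prescribe the locations of an $N'$-dimensional subspace $h$ relative to $s$ flags. For every formula $T$ of type $(N',n,s)$ there is a formula $T^\uparrow$ of type $(N,n+1,s)$ which acts on the chains with last member $h$ as $T(\bF\cap h)$ if $h$ has the prescribed locations, and as zero otherwise.
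\end{enumerate}
\end{lem}

\begin{proof}
(i) On chains with given dimensions, the operator is zero or $R_i^aL_i^b/([a]![b]!)$, where $b=\dim(y_i/y_{i-1})$ and $a=d-\dim y_{i-1}$.

(ii) The matrices $L_i,R_i$ with $i\le n$ do not move $h$. Given the location of $h$, the locations of a chain in $h$ relative to $F^j$ and to $F^j\cap h$ determine each other.
\end{proof}

We refer to the operator in (i), followed by a projection onto some locations, as \emph{replacing} the $i$-th member by a subspace with those locations.

\section{The Terwilliger algebra $\cT$}\label{sec:T}

Fix a basis $v_1,\dots,v_N$ of $H$ such that $x_j=\langle v_1,\dots,v_j\rangle$, and let $U$ be the upper unitriangular group. For a permutation $w$, let $wx$ be the flag with members $\langle v_{w(1)},\dots,v_{w(j)}\rangle$. The orbits $Uwx$ are the Schubert cells.

\begin{defi}
On the space of functions on the flags of $H$, let $A_i$ $(1\le i<N)$ be the adjacency matrix of the relation ``differ exactly in the $i$-th member'', and let $E_w^*$ be the diagonal projection onto $Uwx$. The \emph{Terwilliger algebra} $\cT$ is generated by the $A_i$ and the $E_w^*$, and this space is its \emph{standard module}. An element of $\cT$ is \emph{uniform} if it is given by a polynomial over $\Lambda$ in these generators which is independent of $q$.
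\end{defi}

Both $\cH_n$ and $\cT$ are closed under the conjugate transpose, so they are semisimple. They commute with the group $\Gamma$ of semilinear bijections of $H$ fixing $x$. The next lemma lets us work with short chains in a space of convenient dimension.

\begin{lem}\label{lem:transfer}
Let $N'\le N$. Let $\cA$ be $\cT$, or $\cH_n$ with $n\ge n'$, and let $V$ be its standard module. For each dimension vector $\nu$ of $n'$-chains in $x_{N'}$ there are $\Gamma$-equivariant maps
\[
\iota_\nu:V_{n'}(x_{N'})\to V,\qquad \pi_\nu:V\to V_{n'}(x_{N'})
\]
such that $\pi_\nu\iota_\nu$ is the projection onto the chains of dimension vector $\nu$, and $\iota_{\nu'}T(x\cap x_{N'})\pi_\nu$ is a uniform element of $\cA$ for every formula $T$ of type $(N',n',1)$.
\end{lem}

\begin{proof}
Suppose $\cA=\cH_n$. Prefixing $n-n'$ zero subspaces identifies the $n'$-chains in $x_{N'}$ of dimension vector $\nu$ with a set of $n$-chains defined by locations. Take extension by zero for $\iota_\nu$ and restriction for $\pi_\nu$.

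Suppose $\cA=\cT$. By the first case we may assume $N'=N$. Put $(\iota_\nu f)(F)=f(F_{\nu_1},\dots,F_{\nu_{n'}})$, and let $\pi_\nu$ average over the flags refining a chain of dimension vector $\nu$. Then $\iota_\nu\pi_\nu$ is the averaging idempotent of a parabolic subalgebra of the Hecke algebra, which is uniform. Since $\sum_\nu\pi_\nu\iota_\nu=I$, it suffices to treat the generators. A nonzero block of $R_i$ from $\nu$ to $\nu'$ equals $[\nu'_i-\nu_{i-1}]\pi_{\nu'}\iota_\nu$, and one of $L_i$ equals $[\nu_{i+1}-\nu'_i]\pi_{\nu'}\iota_\nu$. Finally, $\iota_\nu E^*_\mu(x)=(\sum_wE_w^*)\iota_\nu$ for a set of $w$ independent of $q$.
\end{proof}

Note that every semilinear bijection of $x_{N'}$ fixing $x\cap x_{N'}$ is induced by an element of $\Gamma$.

\section{The simple root subgroups}\label{sec:roots}

Put $e_i=q^{-1}\sum_{t\in\F_q}u_i(t)$, and let $\cE$ be the unital subalgebra of $\C[U]$ generated by $e_1,\dots,e_{N-1}$. Let $U_w$ be the stabilizer of $wx$ in $U$, and let $\varepsilon_w\in\C[U]$ be its average. The group $U_w$ has one root subgroup for each pair $i<j$ such that $i$ precedes $j$ in the word $w(1)\cdots w(N)$. Let $w_0$ be the decreasing word, and let $ws_i$ be $w$ with the letters in positions $i,i+1$ interchanged.

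\begin{lem}\label{lem:eps}
Each $\varepsilon_w$ is a polynomial over $\Lambda$ in $e_1,\dots,e_{N-1}$, independent of $q$.
\end{lem}

\begin{proof}
We use induction on the number of root subgroups in $U_w$. We have $\varepsilon_{w_0}=1$. If $w$ has ascents in two positions $i,j$, then $U_w=U_{ws_i}U_{ws_j}$ by comparing orders, so $\varepsilon_w=\varepsilon_{ws_i}\varepsilon_{ws_j}$.

Suppose $w$ has exactly one ascent, in position $i$. If $ws_i=w_0$, then $\varepsilon_w=e_{N-i}$. Otherwise $w$ contains three consecutive letters $bac$ or $acb$, where $a<b<c$. Write $U_{abc}$, $\varepsilon_{cab}$, and so on, for the objects attached to the rearrangements of these letters in $w$. Then $U_{cba}$ is normal in $U_{abc}$, and the quotient is the unitriangular group of degree $3$. In its group algebra, $e=\varepsilon_{cab}$ and $e'=\varepsilon_{bca}$ are the averages of the two simple root subgroups. If $z$ is the average of its center, then $\varepsilon_{acb}=ez$ and $\varepsilon_{bac}=e'z$.

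Put $h=ee'e$. On a linear character we have $h^2=h$ and $z=1$. Every other irreducible representation can be realized on the functions on $\F_q$, with $e$ and $e'$ projecting onto the delta function at $0$ and onto the constants. There $h=q^{-1}e$ and $z=0$. Hence
\[
ez=e-\frac{q^2}{q-1}(h-h^2),
\]
and symmetrically for $e'z$. The induction hypothesis applies to $e$ and $e'$.
\end{proof}

\begin{prop}\label{prop:morita}
\begin{enumerate}
\item[(i)] We have $E^*_{w_0}\cT E^*_{w_0}\simeq\cE$ and $\cT E^*_{w_0}\cT=\cT$. Thus $\cT$ and $\cE$ are Morita equivalent.
\item[(ii)] The trace of a uniform element of $\cT$ is a $\Lambda$-linear combination, independent of $q$, of the numbers $\kappa_{\mathbf i}(q)$ in \eqref{eq:kappa}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ act on the space $\C^U$ by right translation. Sending $f$ to the function $u\mapsto f(uwx)$ identifies the image of $E_w^*$ with $\varepsilon_w\C^U$. Suppose $w$ has an ascent in position $i$. The flags adjacent to $wx$ for $A_i$ form the $U_w$-orbit of $ws_ix$, which has size $q$. Hence $A_i+I$ acts on $\varepsilon_w\C^U\oplus\varepsilon_{ws_i}\C^U$ by
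\[
(f,f')\mapsto(f+q\varepsilon_wf',\ f+q\varepsilon_wf').
\]
By Lemma \ref{lem:eps}, each block $E^*_vTE^*_w$ of an element $T\in\cT$ therefore acts as an element of $\varepsilon_v\cE\varepsilon_w$. If $T$ is uniform, this element is a fixed polynomial over $\Lambda$ in the $e_i$.

Multiplying off-diagonal blocks along a sequence of ascents from $w$ to $w_0$, we find that $\cT$ contains the inclusion $\varepsilon_w\C^U\to\C^U$ and the projection $\varepsilon_w:\C^U\to\varepsilon_w\C^U$. Their two composites give (i). For (ii), sum the traces of the diagonal blocks, and note that $e_{i_1}\cdots e_{i_l}$ has trace $q^{\binom N2-l}\kappa_{\mathbf i}(q)$ on $\C^U$.
\end{proof}

\section{Programs and tests}\label{sec:programs}

In this section and the next we consider tuples $\bF=(F^1,\dots,F^s)$ of flags of a $k$-dimensional space.

\begin{defi}
A \emph{program} $\varpi$ is a finite list of instructions of the form $z\mapsto z+F^i_j$ or $z\mapsto z\cap F^i_j$. Its \emph{output} $\varpi(\bF)$ is the result of applying them in order to $z=0$. A \emph{test} is a condition $\dim\varpi(\bF)=d$. A class $\cD$ of tuples, over all finite fields, is \emph{definable} if it is given by a finite Boolean combination of tests.
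\end{defi}

For example, inclusions between members of the flags are tests, and the class of opposite pairs is definable. Let $T_0$ be the formula for the diagonal projection onto $\hat0$.

\begin{lem}\label{lem:tests}
For every program $\varpi$ and every definable class $\cD$, there are formulas $T_\varpi$ and $T_\cD$ of type $(k,1,s)$ such that
\[
T_\varpi(\bF)\hat0=\widehat{\varpi(\bF)},\qquad
T_\cD(\bF)=\begin{cases}T_0(\bF)&\text{if $\bF\in\cD$},\\0&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
Let $G=F^i_j$. The number $t=\dim((z+G)/z)$ depends only on the location of $z$. The vector $R_1^t\hat z/[t]!$ is the sum of the $\hat z'$ with $z'\supseteq z$ and $\dim(z'/z)=t$, and the only such $z'$ containing $G$ is $z+G$. Hence $\hat z\mapsto\widehat{z+G}$ is uniform. Dually, so is $\hat z\mapsto\widehat{z\cap G}$. This gives $T_\varpi$.

For a single test, apply $T_0$, then $T_\varpi$, then the projection onto dimension $d$, and finally intersect with $0$. Conjunctions correspond to products, and the negation of $\cD$ to $T_0-T_\cD$.
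\end{proof}

\section{Four flags and polynomial equations}\label{sec:config}

We first pack many flags into four. Let $\bG=(G^1,\bar G^1,\dots,G^s,\bar G^s)$ be a tuple of flags of a $d$-dimensional space $\Delta$. Put $k=sd$, and let $D$ be the diagonal of $\Delta^s$. Define a quadruple $\bG^\circ=(F^1,F^2,F^3,F^4)$ of flags of $\Delta^s$ by
\[
F^3_{(i-1)d+j}=\Delta^{i-1}\oplus G^i_j\oplus0,\qquad
F^4_{(s-i)d+j}=0\oplus\bar G^i_j\oplus\Delta^{s-i},
\]
\[
F^1_j=D\cap F^3_{k-d+j}\quad(j\le d),\qquad F^1_{d+j}=D+F^3_j\quad(j\le k-d),\qquad F^2=F^1.
\]

\begin{lem}\label{lem:packing}
\begin{enumerate}
\item[(i)] The quadruples isomorphic to some $\bG^\circ$ form a definable class.
\item[(ii)] The isomorphisms $\bG^\circ\to\tilde\bG^\circ$ are the diagonal extensions of the isomorphisms $\bG\to\tilde\bG$.
\item[(iii)] For every program $\varpi$ there is a program whose output on $\bG^\circ$ is the diagonal copy of $\varpi(\bG)$.
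\item[(iv)] If $G^i$ and $\bar G^i$ are opposite for all $i$, then $F^3$ and $F^4$ are opposite.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions $F^3_{id}\cap F^4_{(s-i)d}=0$ say that the space is a direct sum $W_1\oplus\dots\oplus W_s$ with $F^3_{id}=W_1+\dots+W_i$ and $F^4_{(s-i)d}=W_{i+1}+\dots+W_s$. Put $C_i=F^3_{(i-1)d}+F^4_{(s-i)d}$. The conditions $\dim(C_i+F^1_d)=k$ then say that $F^1_d$ projects isomorphically onto every $W_i$, which identifies all the $W_i$ with $F^1_d$. The remaining requirements are $F^1_j\subseteq F^3_{k-d+j}$ for $j\le d$, $F^3_j\subseteq F^1_{d+j}$ for $j\le k-d$, and $F^1=F^2$. This proves (i) and (ii).

For $z\subseteq D$, the sum and the intersection of $z$ with the diagonal copy of $G^i_j$ are
\[
\bigl(z+F^3_{(i-1)d+j}+F^4_{(s-i)d}\bigr)\cap F^1_d,\qquad
\bigl(((z+C_i)\cap F^3_{(i-1)d+j})+F^4_{(s-i)d}\bigr)\cap F^1_d.
\]
The case of $\bar G^i_j$ is symmetric. This proves (iii), and (iv) is immediate.
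\end{proof}

Next we use a version of von Staudt's construction. Let $\Delta=(\F_q^m)^3$. For $m\times m$ matrices $t,b,c$, define the following subspaces, where $u,w$ range over $\F_q^m$:
\[
\alpha=\{(0,u,0)\},\quad \beta=\{(0,0,u)\},\quad \gamma=\{(0,u,u)\},\quad \ell_\infty=\alpha+\beta,
\]
\[
\omega(t)=\{(w,tw,tw)\},\qquad \ell(b,c)=\{(w,u,bu+cw)\}.
\]
By direct computation,
\begin{align}
\bigl(((\omega(t)+\beta)\cap\ell(b,c))+\alpha\bigr)\cap\ell(1,0)&=\omega(bt+c),\label{eq:forward}\\
\bigl(((\omega(t)+\alpha)\cap\ell(b,c))+\beta\bigr)\cap\ell(1,0)&=\omega(b^{-1}(t-c)),\label{eq:backward}
\end{align}
the latter for invertible $b$.

\begin{defi}\label{def:Fa}
Let $r\ge1$ and let $a=(a_1,\dots,a_r)$ be a tuple of $m\times m$ matrices. Let $\bG(a)$ consist of the following $r+2$ pairs:
\begin{align*}
&(\alpha\subset\ell_\infty),&&(\omega(0)\subset\ell(1,0));\\
&(\gamma\subset\ell(1,1)),&&(\omega(0)\subset\ell(0,0));\\
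&(\beta\subset\ell_\infty),&&(\omega(0)\subset\ell(a_i,0))\qquad(1\le i\le r).
\end{align*}
If $m>1$, refine these to full flags in any way. Put $\bF(a)=\bG(a)^\circ$, a quadruple in dimension $k=3m(r+2)$. For $r=0$ and $m=1$, put $k=3$ and let $\bF(a)$ be the quadruple
\[
(\beta\subset\ell_\infty),\quad(\gamma\subset\ell(1,1)),\quad(\alpha\subset\ell_\infty),\quad(\omega(0)\subset\ell(1,0)).
\]
\end{defi}

\begin{lem}\label{lem:evaluate}
Let $f$ be a noncommutative polynomial over $\Z$. There is a program, independent of $q$ and $a$, whose output on $\bF(a)$ is the copy of $\omega(f(a))$ whenever the $a_i$ occurring in $f$ are invertible. For such $a$, the rank of $f(a)$ is determined by tests.
\end{lem}

\begin{proof}
By \eqref{eq:forward}, \eqref{eq:backward} and Lemma \ref{lem:packing}(iii), programs can apply $t\mapsto t\pm1$ and $t\mapsto a_i^{\pm1}t$ to $\omega(t)$. For a monomial $b$ in the $a_i$ they can therefore apply $t\mapsto b(b^{-1}t\pm1)=t\pm b$. Start from $t=0$. Finally, $\dim(\omega(t)\cap\omega(0))=m-\rank t$.
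\end{proof}

\begin{prop}\label{prop:model}
Let $m=1$.
\begin{enumerate}
\item[(i)] The last two flags of $\bF(a)$ are opposite. A linear isomorphism $\bF(a)\to\bF(a')$ exists only if $a=a'$, and is then a scalar. Each field automorphism $\sigma$ carries $\bF(a)$ to $\bF(\sigma a)$.
\item[(ii)] Let $Z$ be a closed subscheme of $\mathbb A^r_\Z$. The quadruples isomorphic to $\bF(a)$ for some $a\in Z(\F_q)$ form a definable class $\cD_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:packing} we may work with the flags in the projective plane of $\Delta$. The listed pairs are opposite, and the statement about $\sigma$ is clear.

Take any tuple of flags of this plane, and label their members as in Definition \ref{def:Fa}. Require that members with the same label coincide, that $\alpha,\beta,\gamma$ are distinct points of $\ell_\infty$, and that
\[
\omega(0)\not\subset\ell_\infty,\quad \gamma\subset\ell(1,0),\quad \alpha\subset\ell(0,0),\quad \ell(1,1)\notin\{\ell_\infty,\ell(1,0)\},\quad \beta\not\subset\ell(a_i,0).
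\]
For $r=0$, omit the conditions on absent members. These conditions are definable. They hold exactly when there is a basis in which the tuple is the one in Definition \ref{def:Fa}, for some $a$. Indeed, $\omega(0),\alpha,\beta$ give the three axes, and $\gamma$ and $\ell(1,1)$ fix the basis up to a common scalar. This proves (i), and also (ii) for $Z=\mathbb A^r_\Z$.

The condition $a_i=0$ is the test $\alpha\subset\ell(a_i,0)$. Once we know which coordinates vanish, Lemma \ref{lem:evaluate} turns each equation of $Z$ into a test.
\end{proof}

\section{Doubling the number of flags}\label{sec:doubling}

Fix a nontrivial additive character $\chi$ of $\F_q$ which factors through the trace to $\F_p$. For subspaces $W\subseteq W^+$ of $H$, regard $\Hom(H/W^+,W)$ as a space of endomorphisms of $H$, and consider the abelian group
\[
Q(W,W^+)=1+\Hom(H/W^+,W).
\]
A function $f$ on chains has \emph{weight} $\xi\in\Hom(W,H/W^+)$ for this group if
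\[
f((1+\phi)y)=\chi(\tr(\phi\xi))f(y)
\]
for all $\phi$ and $y$. If $W_1\subseteq W$ and $W_1^+\supseteq W^+$, its weight for $Q(W_1,W_1^+)$ is the induced map $W_1\to H/W_1^+$.

For the rest of this section let $\dim H=2k$, $\dim W=k$ and $Q=Q(W,W)$. We identify $H/W$ with a fixed complement of $W$. For an $(n+1)$-chain $y$, put $\ul y_i=y_i\cap W$ and $\ol y_i=(y_i+W)/W$.

\begin{lem}\label{lem:orbits}
The $Q$-orbit of $y$ is determined by the chains $\ul y$ and $\ol y$. The functions of weight $\xi$ on this orbit form a line if
\begin{equation}\label{eq:support}
\xi(\ul y_{i+1})\subseteq\ol y_i\qquad(0\le i\le n+1),
\end{equation}
and are zero otherwise.
\end{lem}

\begin{proof}
Choose a basis of $H/W$ adapted to $\ol y$, and lift each basis vector to the first $y_i$ whose image contains it. This gives an element of $Q$ carrying the chain $(\ul y_i\oplus\ol y_i)_i$ to $y$. The stabilizer of $y$ consists of the $1+\phi$ with $\phi(\ol y_i)\subseteq\ul y_i$ for all $i$. These $\phi$ are spanned by the maps $v\otimes\lambda$ with $v\in\ul y_{i+1}$ and $\lambda(\ol y_i)=0$. The character given by $\xi$ is trivial on them exactly when \eqref{eq:support} holds.
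\end{proof}

Let $Y$ be the set of $(n+1)$-chains with $\dim\ul y_{i+1}=\dim\ol y_i$ for $0\le i\le n+1$. Let $\xi$ be invertible. For an $n$-chain $z$ in $W$, define $y(z)\in Y$ by $y(z)_i=z_{i-1}\oplus\xi z_i$. By Lemma \ref{lem:orbits}, there is an isomorphism $\theta_\xi$ from $V_n(W)$ onto the functions of weight $\xi$ supported on $Y$, determined by
\[
(\theta_\xi f)(y(z))=f(z).
\]
If $g$ is a semilinear bijection of $W$ and $\xi,\xi'$ are invertible, then by construction
\begin{equation}\label{eq:natural}
(g\oplus\xi'g\xi^{-1})\,\theta_\xi=\theta_{\xi'}\,g.
\end{equation}

A flag $F$ with $F_k=W$ gives two flags of $W$, namely $(F_j)_{j\le k}$ and $(\xi^{-1}(F_{k+j}/W))_{j\le k}$. Listing these two for each flag in turn, an $s$-tuple $\bF$ of flags through $W$ gives a $2s$-tuple $\bF_\xi$ of flags of $W$.

\begin{prop}\label{prop:doubling}
For every formula $T$ of type $(k,n,2s)$ there is a formula $T^\sharp$ of type $(2k,n+1,s)$ with the following property. Suppose all flags of $\bF$ pass through $W$. Then $T^\sharp(\bF)$ annihilates the functions supported off $Y$ and the functions of singular weight, and
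\[
T^\sharp(\bF)\,\theta_\xi=\theta_\xi\,T(\bF_\xi)\qquad\text{for all invertible $\xi$}.
\]
\end{prop}

\begin{proof}
Write $R_i=\ul R_i+\ol R_i$, where $\ul R_i$ raises $\dim\ul y_i$ and $\ol R_i$ raises $\dim\ol y_i$. Let $\ul L_i,\ol L_i$ be their transposes. These operators are uniform and commute with $Q$.

We first construct the projection onto the invertible weights. Let $C_i$ be the adjacency matrix of the following relation: $y,y'$ differ only in the $i$-th member, $y_i\cap y'_i$ is a hyperplane of both $y_i$ and $y'_i$, and $y,y'$ lie in the same $Q$-orbit. Consider two chains satisfying the first two conditions, with $\dim\ul y_i=\dim\ul y'_i$. The corresponding entry of $\ul L_i\ul R_i$ is $1$ if $\ol y_i=\ol y'_i$, and $0$ otherwise. The entry of $\ul R_i\ul L_i$ is $1$ if $\ul y_i\ne\ul y'_i$, and $0$ otherwise; in the first case $\ol y_i=\ol y'_i$. Therefore
\[
C_i=\ul L_i\ul R_i-\ul R_i\ul L_i-(\text{its diagonal part}).
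\]
The diagonal entries are $[\dim\ul y_{i+1}/\ul y_i]-[\dim y_i/y_{i-1}]+[\dim\ol y_i/\ol y_{i-1}]$, so $C_i$ is uniform.

Take a nonzero function of weight $\xi$ on the orbit of $y\in Y$. By \eqref{eq:support}, $\xi$ induces maps
\[
\xi_i:\ul y_{i+1}/\ul y_i\to\ol y_i/\ol y_{i-1}\qquad(1\le i\le n+1)
\]
between spaces of equal dimension $d_i$, and $\xi$ is invertible exactly when all $\xi_i$ are. The neighbors of $y$ for $C_i$ correspond to the maps $\phi:\ol y_i/\ol y_{i-1}\to\ul y_{i+1}/\ul y_i$ of rank one. So $C_i$ acts on our function by the scalar $\sum_\phi\chi(\tr(\phi\xi_i))$. Since $\sum_{v,\lambda}\chi(\lambda(\xi_iv))=q^{d_i}|\ker\xi_i|$, the uniform operator
\[
K_i=q^{-d_i}\bigl((q-1)C_i+2q^{d_i}-1\bigr)
\]
acts by $|\ker\xi_i|$. Let $\epsilon$ be the diagonal projection onto $Y$ multiplied by
\[
\prod_{i=1}^{n+1}\prod_{j=1}^k\frac{K_i-q^j}{1-q^j}.
\]
Then $\epsilon$ is the identity on the image of each $\theta_\xi$. It annihilates the functions supported off $Y$ and those of singular weight.

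It remains to treat the case where $T$ is a generator. For a general $T$ we then substitute, and multiply by $\epsilon$ on the right. The locations of $z$ relative to $\bF_\xi$ are determined by those of $y(z)$ relative to $\bF$, and the latter are constant on $Q$-orbits. This settles the projections. For the other generators we claim that
\begin{align}
(\ul R_{i+1}\ol R_i\theta_\xi f)(y(z))&=q^{\dim z_{i+1}/z_i}(R_if)(z),\label{eq:R}\\
(\ol L_i\ul L_{i+1}\theta_\xi f)(y(z))&=q^{\dim z_i/z_{i-1}}(L_if)(z).\label{eq:L}
\end{align}
Both operators on the left preserve the functions supported on $Y$, so the claim suffices.

Identify $H/W$ with $W$ by $\xi$. In \eqref{eq:R}, the operator $\ul R_{i+1}$ sums over the hyperplanes of $z_i\oplus z_{i+1}$ which contain $z_{i-1}\oplus z_i$ but not $z_i\oplus0$. Each has the form $(1+\phi)(z'_i\oplus z_{i+1})$, where $z_i'\supseteq z_{i-1}$ is a hyperplane of $z_i$ and $\operatorname{im}\phi\subseteq z_i\subseteq\ker\phi$. There are $q^{\dim z_{i+1}/z_i}$ of them for each $z_i'$. The element $1+\phi$ fixes the other members of the chain, and $\tr\phi=0$, so these terms are equal. Next, $\ol R_i$ replaces $z_{i-1}\oplus z_i$ by $z_{i-1}\oplus z_i''$ for a hyperplane $z''_i$ of $z_i$. By \eqref{eq:support}, only $z''_i=z'_i$ contributes. This proves \eqref{eq:R}.

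In \eqref{eq:L}, the operator $\ol L_i$ sums over the subspaces $(1+\phi)(z_{i-1}\oplus z'_i)$, where $z'_i\subseteq z_{i+1}$ covers $z_i$ and $\phi$ is as above. There are $q^{\dim z_i/z_{i-1}}$ of them for each $z'_i$, and the rest of the argument is the same.
\end{proof}

\section{Selecting pairs of flags}\label{sec:isolation}

Applied to a single flag, Proposition \ref{prop:doubling} produces every pair of flags $(x,x')$. To apply it again we need a common middle member, and we have no control over $T^\sharp$ on the other pairs. In this section we construct a uniform operator which removes them.

Let $\dim H=4k$, and let $x,x'$ be arbitrary flags of $H$. Put
\[
W=x_k,\qquad W^+=x_{3k},\qquad K=H/W^+,\qquad Q=Q(W,W^+).
\]
Let $\Omega$ be the set of complements $y$ of $W^+$ in $H$. We identify $y\in\Omega$ with the $3$-chain $(0,y,y+W)$. The group $Q(W^+,W^+)=1+\Hom(K,W^+)$ acts simply transitively on $\Omega$.

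\begin{defi}
A subspace $h$ of dimension $2k$ is \emph{odd} if $h\cap W^+=W$ and $\dim(h\cap x'_j)=\lceil j/2\rceil$ for all $j$. A complement $v$ of $W$ in $W^+$ is \emph{even} if $\dim(v\cap x'_j)=\lfloor j/2\rfloor$ for all $j$, and $v\cap x'_{2b}\subseteq x_{k+b}$ for $1\le b\le2k$.
\end{defi}

We define three uniform operators of type $(4k,3,2)$. Let $T_{\rm op}$ be the formula of Lemma \ref{lem:tests} for the class of opposite pairs. Both $T_0^\sharp$ and $T_{\rm op}^\sharp$ may be taken of type $(2k,2,1)$. Using Lemma \ref{lem:uniform}(ii), let $\Pi$ and $\Pi'$ act on the chains with odd last member $h$ as $T_0^\sharp(x\cap h)$ and $T^\sharp_{\rm op}(x'\cap h)$, respectively, and as zero on the other chains. Thus $\Pi$ projects onto the span of the functions of invertible weight for $Q$ which are supported on $\{y\in\Omega\mid y+W\text{ is odd}\}$.

For the third operator, start from $y\in\Omega$ and make the following replacements.
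\begin{enumerate}
\item Replace the third member by a complement of $W$ in $H$.
\item Replace the second member by an even subspace $v$.
\item Replace the second member by a complement $y'$ of $W^+$.
\item Replace the third member by a $2k$-dimensional subspace containing $W$.
\end{enumerate}
In the second step, the condition $v\cap x'_{2b}\subseteq x_{k+b}$ is imposed by replacing the first member by a $b$-dimensional subspace of $x_{k+b}\cap x'_{2b}$, and then by $0$. In the first three steps the third member is necessarily $y+v$, and in the last it is $y'+W$. After division by $q^{2k^2}$ we obtain the uniform operator
\[
\Psi=\sum_{v\text{ even}}\bigl(\text{the average over }1+\Hom(K,v)\bigr)
\]
on the functions on $\Omega$. Put
\[
\Phi=\Pi\Psi\Pi,\qquad \Theta=\Phi\prod_{j=1}^{2k^2}\frac{q^j\Phi-1}{q^j-1}.
\]

If there is no odd subspace or no even subspace, then $\Theta=0$. Suppose now that $h$ is odd and $v$ is even. Then $H=h\oplus v$. Put $G_b=h\cap x'_{2b}$ and $O_b=v\cap x'_{2b}$, so that $G=x'\cap h$. Counting dimensions gives
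\begin{equation}\label{eq:split}
x'_{2b-1}=G_b\oplus O_{b-1},\qquad x'_{2b}=G_b\oplus O_b,\qquad x_{k+b}=W\oplus O_b\qquad(1\le b\le2k).
\end{equation}
We identify $K$ with $h/W$, and put $\ul G_b=G_b\cap W$ and $\ol G_b=(G_b+W)/W$. Define
\begin{align*}
\mathfrak h&=\{f\in\Hom(K,v)\mid f(\ol G_b)\subseteq O_{b-1}\ (1\le b\le 2k)\},\\
\mathfrak v&=\{g\in\Hom(v,W)\mid g(O_b)\subseteq\ul G_b\ (1\le b\le 2k)\}.
\end{align*}
We extend $g\in\Hom(v,W)$ to $H$ by $g(h)=0$. By \eqref{eq:split}, the odd subspaces are exactly the $(1+f)h$ with $f\in\mathfrak h$, and the even subspaces are exactly the $(1+g)v$ with $g\in\mathfrak v$. The groups $1+\mathfrak h$ and $1+\mathfrak v$ fix $x$ and $x'$, and commute with $Q$. For an invertible $\xi:W\to K$, put
\[
\mathfrak k_\xi=\{f\in\Hom(K,v)\mid \tr(f\xi g)=0\text{ for all }g\in\mathfrak v\}.
\]

\begin{lem}\label{lem:angle}
Let $\xi$ be invertible. On the functions on $\Omega$ of weight $\xi$ for $Q$, the operator $\Theta$ is zero unless
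\begin{equation}\label{eq:stable}
\ol G_b\subseteq\xi(\ul G_b)\qquad(1\le b\le2k).
\end{equation}
If \eqref{eq:stable} holds, then $\mathfrak k_\xi\subseteq\mathfrak h$, and $\Theta$ is the projection onto the $(1+\mathfrak k_\xi)$-invariant functions in the image of $\Pi$.
\end{lem}

\begin{proof}
Consider a function of weight $\tilde\xi:W^+\to K$ for $Q(W^+,W^+)$, where $\tilde\xi$ extends $\xi$. The operator $\Psi$ multiplies it by the number of even subspaces in $\ker\tilde\xi$. This kernel is the graph of $-\xi^{-1}\tilde\xi|_v$, so the number is $1$ if $\tilde\xi|_v\in\xi\mathfrak v$ and $0$ otherwise. Hence, in weight $\xi$, the operator $\Psi$ is the average over $1+\mathfrak k_\xi$.

Fix $y^0\in\Omega$ with $y^0\subset h$. Evaluation at the points $(1+f)y^0$ identifies the functions of weight $\xi$ with the functions on $\Hom(K,v)$, and $\Pi$ becomes restriction to $\mathfrak h$. Thus $\Phi$ is $|\mathfrak k_\xi\cap\mathfrak h|/|\mathfrak k_\xi|$ times the projection onto the functions on $\mathfrak h/(\mathfrak k_\xi\cap\mathfrak h)$. The scalar is $q^{-j}$ with $0\le j\le2k^2$. So $\Theta$ equals this projection if $\mathfrak k_\xi\subseteq\mathfrak h$, and vanishes otherwise.

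Choose a basis of $v$ adapted to $(O_b)$, and let $f_1,\dots,f_{2k}\in K^*$ be the coordinates of $f$. Then
\begin{equation}\label{eq:coordinates}
\mathfrak h=\{f\mid f_b(\ol G_b)=0\text{ for all }b\},\qquad \mathfrak k_\xi=\{f\mid f_b(\xi\ul G_b)=0\text{ for all }b\}.
\end{equation}
Hence $\mathfrak k_\xi\subseteq\mathfrak h$ is equivalent to \eqref{eq:stable}.
\end{proof}

\begin{defi}
We call $x'$ \emph{good} if odd and even subspaces exist and $G_k=W$.
\end{defi}

This does not depend on the choice of $h$, since $1+\mathfrak h$ fixes $W$ and $x'$.

\begin{lem}\label{lem:bad}
If $x'$ is not good, then $\Pi'\Theta=0$.
\end{lem}

\begin{proof}
We may assume that $\Theta\neq0$. Take a nonzero vector of weight $\xi$ in its image, and let $\varphi$ be the restriction of this vector to the chains with a given odd last member $h$. We use this $h$ in \eqref{eq:split}. Then \eqref{eq:stable} holds and $G_k\ne W$. We must show that $\Pi'\varphi=0$.

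Let $i$ be maximal with $G_i\subseteq W$, and let $j$ be maximal with $G_{2k-j}\supseteq W$. Then $i,j<k$. For the subgroup $Q(G_i,G_{2k-j})$ of $\GL(h)$, the weight of $\varphi$ is the map $\bar\xi:G_i\to h/G_{2k-j}$ induced by $\xi$.

We have $\ul G_{i+1}=G_i$ and $\ol G_{i+1}\neq0$. By \eqref{eq:stable}, some nonzero vector of $G_i$ is mapped by $\xi$ into $\ol G_{i+1}\subseteq\ol G_{2k-j}$. So $\bar\xi$ is not injective. Next let $b=2k-j-1$. Then $\ol G_b=\ol G_{2k-j}$, and $\ul G_b$ is a hyperplane of $W$ containing $G_i$. By \eqref{eq:stable}, $\xi(G_i)+\ol G_{2k-j}\subseteq\xi(\ul G_b)\ne K$. So $\bar\xi$ is not surjective.

On the other hand, the image of $T^\sharp_{\rm op}(G)$ is spanned by functions whose weights $\xi'$ for $Q(G_k,G_k)$ are invertible and give two opposite flags of $G_k$. For such $\xi'$, the induced map $G_i\to h/G_{2k-j}$ has rank $\min(i,j)$, so it differs from $\bar\xi$. Since $T^\sharp_{\rm op}(G)$ commutes with $Q(G_i,G_{2k-j})$, it annihilates $\varphi$.
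\end{proof}

Let $x'$ be good and let $\xi$ be invertible. Then \eqref{eq:stable} holds, because $\ol G_b=0$ for $b\le k$ and $\ul G_b=W$ for $b\ge k$. Let $V(x',\xi)$ be the part of weight $\xi$ in the image of $\Theta$. Both $x\cap h$ and $x'\cap h$ pass through $W$, so we have a quadruple
\[
\bF(x',\xi)=(x\cap h,\ x'\cap h)_\xi
\]
of flags of $W$. It is independent of $h$, since $1+\mathfrak h$ acts trivially on $W$ and $K$.

\begin{prop}\label{prop:good}
\begin{enumerate}
\item[(i)] Let $\cD$ be a definable class of quadruples whose last two flags are opposite. Then $T_\cD^\flat=(T_\cD^\sharp)^\uparrow\,\Pi'\Theta$ is a uniform idempotent, where $\uparrow$ refers to the odd subspaces. It is zero unless $x'$ is good. For good $x'$, it is the identity on $V(x',\xi)$ if $\bF(x',\xi)\in\cD$, and zero on the other $V(x',\xi)$ and on $\ker\Theta$.
\item[(ii)] The space $V(x',\xi)$ has dimension $q^{k^2}$. It is irreducible for the group generated by $Q$, $1+\mathfrak h$ and $1+\mathfrak v$, and this group fixes $x$ and $x'$.
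\item[(iii)] If $\bF(x',\xi)$ and $\bF(\tilde x',\tilde\xi)$ are semilinearly isomorphic, then some semilinear bijection of $H$ fixes $x$, carries $x'$ to $\tilde x'$, and carries $V(x',\xi)$ to $V(\tilde x',\tilde\xi)$.
\item[(iv)] Every quadruple of flags of $W$ with first flag $x\cap W$ equals $\bF(x',\xi)$ for exactly $q^{k^2}|B_k|$ pairs $(x',\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:bad}, we may assume that $x'$ is good. By Lemma \ref{lem:angle}, $\Theta$ is an idempotent with image $\bigoplus_\xi V(x',\xi)$. Proposition \ref{prop:doubling} applies inside every odd $h$. It shows that $(T_\cD^\sharp)^\uparrow\Pi'$ acts on $V(x',\xi)$ as $1$ if $\bF(x',\xi)\in\cD$, and as $0$ otherwise.

(ii) By \eqref{eq:coordinates} and the definition of $\mathfrak v$,
\[
\dim\mathfrak h=k^2+\tbinom k2,\qquad\dim\mathfrak k_\xi=\tbinom k2,\qquad\dim\mathfrak v=k^2+\tbinom{k+1}2.
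\]
As in Lemma \ref{lem:angle}, $V(x',\xi)$ is the space of functions on $\mathfrak h/\mathfrak k_\xi$, which gives its dimension. The group $1+\mathfrak h$ acts by translations. Since $(1+g)(1+f)y^0=(1+gf)(1+f)y^0$, the group $1+\mathfrak v$ acts diagonally, and by the definition of $\mathfrak k_\xi$ it has distinct characters at distinct cosets. This proves irreducibility. The group $Q$ fixes $x'$ by \eqref{eq:split}, since $G_k=W$.

(iii) Let $g_0$ be the given isomorphism, and choose odd and even subspaces $h,v$ for $x'$ and $\tilde h,\tilde v$ for $\tilde x'$. Extend $g_0$ to a map $h\to\tilde h$ which induces $\tilde\xi g_0\xi^{-1}$ on $K$. Choose a map $v\to\tilde v$, semilinear for the same automorphism, which carries $(O_b)$ to $(\tilde O_b)$. By \eqref{eq:split}, their direct sum fixes $x$ and carries $x'$ to $\tilde x'$. It carries weight $\xi$ to weight $\tilde\xi$.

(iv) Prescribe the flags induced by $G$ on $W$ and $K$. There are $q^{2k^2}$ subspaces $h$ of dimension $2k$ with $h\cap W^+=W$, and $q^{2k^2}$ complements $v$ of $W$ in $W^+$. Each pair $(h,v)$ determines a good flag by \eqref{eq:split}, and each good flag with the prescribed data arises $|\mathfrak h||\mathfrak v|=q^{3k^2}$ times. So there are $q^{k^2}$ such flags. Finally, the second flag of the quadruple is obtained from $|B_k|$ maps $\xi$, and for each of them the last two flags prescribe the data above.
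\end{proof}

\section{The main results}\label{sec:main}

Our first theorem uses only the doubling.

\begin{thm}\label{thm:wild}
Let $m,r\ge1$ and $N\ge12m(r+2)$. Let $\cA$ be $\cT$, or $\cH_n$ with $n\ge3$. For each $a\in\GL_m(\F_q)^r$ there is an irreducible $\cA$-module $M_a$, such that the following hold.
\begin{enumerate}
\item[(i)] The dimension of $M_a$ is at least the order of the ring generated by $a_1,\dots,a_r$.
\item[(ii)] If $M_a\simeq M_{a'}$, then $\rank f(a)=\rank f(a')$ for every noncommutative polynomial $f$ over $\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=3m(r+2)$, and suppose first that $N=4k$ and $\cA=\cH_3$. Realize $\bF(a)$ on $x_k$ with first flag $x\cap x_k$. Choose an invertible $\xi:x_k\to x_{2k}/x_k$, and then a flag $x'$ of $x_{2k}$ through $x_k$, such that $(x\cap x_{2k},x')_\xi=\bF(a)$. Choose an invertible $\zeta:x_{2k}\to H/x_{2k}$ with $(x)_\zeta=(x\cap x_{2k},x')$. By Proposition \ref{prop:doubling},
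\[
T^{\sharp\sharp}(x)\,\theta_\zeta\theta_\xi=\theta_\zeta\theta_\xi\,T(\bF(a))
\]
for every formula $T$ of type $(k,1,4)$. Put $\varphi=\theta_\zeta\theta_\xi\hat0$ and $M_a=\cA\varphi$.

By \eqref{eq:natural}, $\varphi$ is an eigenvector for $Q(x_{2k},x_{2k})$, and for the elements $g\oplus\zeta g\zeta^{-1}$ with $g$ in the subgroup $Q(x_k,x_k)$ of $\GL(x_{2k})$. These elements fix $x$, so they act by the same scalars on all of $M_a$. It follows from Proposition \ref{prop:doubling} that $T_0^{\sharp\sharp}(x)$ projects $M_a$ onto $\C\varphi$. In any direct decomposition of $M_a$, the generator $\varphi$ therefore lies in one summand. Since $\cA$ is semisimple, $M_a$ is irreducible.

By Lemmas \ref{lem:tests} and \ref{lem:evaluate}, $M_a$ contains the images under $\theta_\zeta\theta_\xi$ of the characteristic functions of all the subspaces $\omega(f(a))$. This gives (i). For a definable class $\cD$, the element $T_\cD^{\sharp\sharp}(x)$ is nonzero on $M_a$ exactly when $\bF(a)\in\cD$. With Lemma \ref{lem:evaluate}, this gives (ii).

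In general, carry out the construction in $x_{4k}$, and use Lemma \ref{lem:transfer} to replace $\varphi$ by $\iota_\nu\varphi$ and each operator $T$ by $\iota_{\nu'}T\pi_\nu$. The argument is unchanged.
\end{proof}

\begin{cor}\label{cor:wild}
Let $\cA$ be $\cT$, or $\cH_n$ with $n\ge3$.
\begin{enumerate}
\item[(i)] If $N\ge60m$, then $\cA$ has at least $|\GL_m(\F_q)|$ nonisomorphic irreducible modules of dimension at least $q^{m^2}$.
\item[(ii)] If $N\ge144m^2$, then the construction assigns nonisomorphic irreducible modules to any two pairs in $\GL_m(\F_q)^2$ which are not simultaneously similar.
\end{enumerate}
\end{cor}

\begin{proof}
The ring of $l\times l$ matrices over $\F_q$ is generated by two invertible matrices $g_l,g'_l$. For example, take multiplication by a primitive element of $\F_{q^l}$ and the $q$-th power map.

(i) Take $a=(g_m,g'_m,c)$ with $c\in\GL_m(\F_q)$. Write $c=f(g_m,g'_m)$. Then $c$ is determined by the condition $\rank(a_3-f(a_1,a_2))=0$.

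(ii) To a pair $(A,B)$ assign $a=(A\otimes1,\,B\otimes1,\,1\otimes g_{2m},\,1\otimes g'_{2m})$. Then $M_a$ determines the rank of $1\otimes C_0+A\otimes C_1+B\otimes C_2$ for all $2m\times2m$ matrices $C_i$. Let $(A',B')$ be any pair of size at most $m$. After padding with zeros, the map $S\mapsto(AS-SA',\,BS-SB')$ has this form. So $M_a$ determines the number of homomorphisms from $(A',B')$ to $(A,B)$. Sorting them by kernel and using induction on the size, as in \cite{Lo}, we see that it determines the number of injective ones. Taking $(A',B')$ of size $m$, we recover the similarity class of $(A,B)$.
\end{proof}

An irreducible module for the affine Hecke algebra of $\GL_N$ has dimension at most $N!$, and a tensor product of evaluation modules for $U_{q^{1/2}}(\widehat{\mathfrak{sl}}_{n+1})$ of total degree $N$ has dimension at most $(n+1)^N$. So for $N\ge60$ and large $q$, Corollary \ref{cor:wild}(i) already excludes the direct analogs of the theorem of \cite{W2}.

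We now come to the universality theorem.

\begin{thm}\label{thm:main}
Let $Z$ be a closed subscheme of $\mathbb A^r_\Z$. Put $k=3(r+2)$ if $r\ge1$, and $k=3$ if $r=0$. Let $N\ge8k$, and let $\cA$ be $\cT$, or $\cH_n$ with $n\ge4$. Then there is a uniform idempotent $E_Z\in\cA$ such that the following hold for every prime power $q$.
\begin{enumerate}
\item[(i)] The algebra $E_Z\cA E_Z$ is isomorphic to the algebra of functions on the set of orbits of $\mathrm{Gal}(\F_q/\F_p)$ on $Z(\F_q)$. Hence these orbits index the irreducible $\cA$-modules not annihilated by $E_Z$.
\item[(ii)] The module indexed by an orbit $O$ has multiplicity
\[
(q-1)^{6k-1}\,q^{11k^2-3k}\,|O|
\]
in the standard module.
\item[(iii)] We have $\tr E_Z=(q-1)^{6k-1}\,q^{11k^2-3k}\,|Z(\F_q)|$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $N=8k$ and $\cA=\cH_4$, and let $V$ be the standard module. With $\cD_Z$ as in Proposition \ref{prop:model}, put
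\[
E_Z=(T^\flat_{\cD_Z})^\sharp(x).
\]
For an invertible $\zeta:x_{4k}\to H/x_{4k}$, write $(x)_\zeta=(x\cap x_{4k},x'_\zeta)$. By Propositions \ref{prop:doubling} and \ref{prop:good}(i), $E_Z$ is an idempotent, and
\begin{equation}\label{eq:image}
E_ZV=\bigoplus_{(\zeta,\xi)}\theta_\zeta V(x'_\zeta,\xi),
\end{equation}
where the sum is over the pairs such that $x'_\zeta$ is good and $\bF(x'_\zeta,\xi)\simeq\bF(a)$ for some $a\in Z(\F_q)$. The point $a$ is unique by Proposition \ref{prop:model}(i). Let $V_O$ be the sum of the terms with $a\in O$.

We claim that every endomorphism $S$ of $E_ZV$ commuting with $\Gamma$ acts on each $V_O$ as a scalar. It preserves the weight $\zeta$ for $Q(x_{4k},x_{4k})$. By \eqref{eq:natural}, in weight $\zeta$ it commutes with the common stabilizer of $x\cap x_{4k}$ and $x'_\zeta$. By Proposition \ref{prop:good}(ii), it therefore preserves $\xi$ and is a scalar on each term of \eqref{eq:image}. By Propositions \ref{prop:model}(i) and \ref{prop:good}(iii), together with \eqref{eq:natural}, the group $\Gamma$ permutes the terms in $V_O$ transitively. The claim follows.

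The claim applies to every element of $E_Z\cA E_Z$. Conversely, an orbit $O$ is the set of $\F_q$-points of a closed subscheme $Z'\subseteq Z$, defined by the integer polynomials vanishing on $O$. Then $E_ZE_{Z'}E_Z$ acts on $E_ZV$ as the projection onto $V_O$.

We now compute $\dim V_O$. The automorphisms of $\bF(a)$ are the scalars, so $|B_k|/(q-1)$ quadruples with a given first flag are isomorphic to $\bF(a)$. By Proposition \ref{prop:good}(iv), each comes from $q^{k^2}|B_k|$ pairs $(x',\xi)$. Each $x'$ equals $x'_\zeta$ for $|B_{4k}|$ maps $\zeta$, and each term of \eqref{eq:image} has dimension $q^{k^2}$. Hence
\[
\dim V_O=\frac{q^{2k^2}|B_k|^2|B_{4k}|}{q-1}\,|O|=(q-1)^{6k-1}q^{11k^2-3k}|O|.
\]
This proves (iii), and shows that $E_Z\cA E_Z$ is the algebra described in (i). Since $\cA$ is semisimple, $M\mapsto E_ZM$ is a bijection from the irreducible $\cA$-modules with $E_ZM\ne0$ to the irreducible $E_Z\cA E_Z$-modules. The multiplicity of $M$ in $V$ equals that of $E_ZM$ in $E_ZV$. This proves (i) and (ii).

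In general, construct the idempotent $E_Z$ in $x_{8k}$. It is supported on the chains of dimension vector $\nu=(0,k,3k,6k)$. By Lemma \ref{lem:transfer}, $\iota_\nu E_Z\pi_\nu$ is a uniform idempotent of $\cA$, and $\iota_\nu$ identifies \eqref{eq:image} with its image $\Gamma$-equivariantly. The same argument applies to it.
\end{proof}

By Proposition \ref{prop:morita}(i), the irreducible modules of $\cT$ found above correspond to irreducible modules of the algebra $\cE$ generated by the averages of the simple root subgroups. Taking traces, we obtain our last result.

\begin{thm}\label{thm:fibers}
Let $Z$ and $N$ be as in Theorem \ref{thm:main}. There are finitely many words $\mathbf i$ in $\{1,\dots,N-1\}$ and elements $c_{\mathbf i}\in\Lambda$ such that
\[
|Z(\F_q)|=\sum_{\mathbf i}c_{\mathbf i}(q)\,\kappa_{\mathbf i}(q)
\]
for every prime power $q$. Consequently the functions $\kappa_{\mathbf i}$, for all $N$ and $\mathbf i$, span the same $\Lambda$-module as the point counts of all schemes of finite type over $\Z$.
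\end{thm}

\begin{proof}
Combine Theorem \ref{thm:main}(iii) for $\cT$ with Proposition \ref{prop:morita}(ii). For the last assertion, note that a scheme of finite type is a finite disjoint union of locally closed affine subschemes, and that each $\kappa_{\mathbf i}$ is itself a point count.
\end{proof}

\begin{cor}
For $N\ge24$, some $\kappa_{\mathbf i}(q)$ is not a polynomial in $q$. For $N\ge72$, some $\kappa_{\mathbf i}(q)$ is not given by polynomials on the residue classes of $q$ for any modulus.
\end{cor}

\begin{proof}
For the first assertion, take $r=0$ and $Z=\operatorname{Spec}\F_2$. Its point count is $1$ for even $q$ and $0$ for odd $q$, so it is not a rational function of $q$. For the second, take $r=1$ and the equation $t^3=2$. By the Chebotarev density theorem, for every modulus $M$ there are infinitely many primes $q\equiv1\pmod{3M}$ for which it has three solutions, and infinitely many for which it has none.
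\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson, A geometric setting for the quantum deformation of $GL_n$, Duke Math. J. 61 (1990), 655--677.

\bibitem{BB} P. Belkale and P. Brosnan, Matroids, motives, and a conjecture of Kontsevich, Duke Math. J. 116 (2003), 147--188.

\bibitem{BCV} P.-A. Bernard, N. Cramp\'e and L. Vinet, The Terwilliger algebra of symplectic dual polar graphs, the subspace lattices and $U_q(sl_2)$, Discrete Math. 345 (2022), 113169.

\bibitem{BV} S. Billey and R. Vakil, Intersections of Schubert varieties and other permutation array schemes, in: Algorithms in Algebraic Geometry, IMA Vol. Math. Appl. 146, Springer, 2008, 21--54.

\bibitem{De} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{GM} I. M. Gelfand and R. D. MacPherson, Geometry in Grassmannians and a generalization of the dilogarithm, Adv. Math. 44 (1982), 279--312.

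\bibitem{HP} Z. Halasi and P. P. P\'alfy, The number of conjugacy classes in pattern groups is not a polynomial function, J. Group Theory 14 (2011), 841--854.

\bibitem{LIW} X. Liang, T. Ito and Y. Watanabe, The Terwilliger algebra of the Grassmann scheme $J_q(N,D)$ revisited from the viewpoint of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$, Linear Algebra Appl. 596 (2020), 117--144.

\bibitem{Lo} L. Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{Lu} G. Lusztig, Total positivity in reductive groups, in: Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem{MWZ} P. Magyar, J. Weyman and A. Zelevinsky, Multiple flag varieties of finite type, Adv. Math. 141 (1999), 97--118.

\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

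\bibitem{PS} I. Pak and A. Soffer, On Higman's $k(U_n(\F_q))$ conjecture, arXiv preprint, 2015.

\bibitem{SW} L. Shen and D. Weng, Cluster structures on double Bott--Samelson cells, arXiv:1904.07992.

\bibitem{Te90} P. Terwilliger, The incidence algebra of a uniform poset, in: Coding Theory and Design Theory, Part I, IMA Vol. Math. Appl. 20, Springer, 1990, 193--212.

\bibitem{Te92} P. Terwilliger, The subconstituent algebra of an association scheme I, J. Algebraic Combin. 1 (1992), 363--388.

\bibitem{W1} Y. Watanabe, An algebra associated with a subspace lattice over a finite field and its relation to the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$, J. Algebra 489 (2017), 475--505.

\bibitem{W2} Y. Watanabe, An algebra associated with a flag in a subspace lattice over a finite field and the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$, arXiv preprint, 2017.

\end{thebibliography}

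\end{document}
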